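# A short proof that the p-system with one entropy has no $T_N$ configurations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $K_a\subset\mathbb R^{3\times2}$ be the set that Kirchheim, Müller and Šverák associated with the genuinely nonlinear $p$-system and its energy. We give a short, self-contained proof that $K_a$ contains no $T_N$ configuration for any $N$. The proof completes one square and applies Jensen's inequality once. It yields the theorem of Peng and Vuolo without their rank hypothesis, and so also Krupa's recent extension of that theorem.

## 1. Introduction

Let $I\subset\mathbb R$ be an open interval, let $a\in C^1(I)$, and let $F'=a$. Put

$$
M(u,v)=\begin{pmatrix}u&v\\ a(v)&u\\ u\,a(v)&\tfrac12u^2+F(v)\end{pmatrix},
\qquad K_a=\{M(u,v):u\in\mathbb R,\ v\in I\}.
$$

The inclusion $D\psi\in K_a$ encodes the system $v_t-u_x=0$, $u_t-a(v)_x=0$ together with conservation of energy. Kirchheim, Müller and Šverák [3, Section 7] proposed the study of its rank-one geometry.

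Distinct matrices $X_1,\dots,X_N$, with $N\ge4$ and no two differing by a matrix of rank one, form a **$T_N$ configuration** if there are matrices $P,C_1,\dots,C_N$ and numbers $\kappa_j>1$ such that

$$
X_j=P+C_1+\dots+C_{j-1}+\kappa_jC_j,\qquad \operatorname{rank}C_j=1,\qquad \sum_{j=1}^N C_j=0. \tag{1}
$$

**Theorem.** *Suppose that $a$ is strictly increasing and strictly convex. Then, for every $N\ge 2$, no matrices $X_1,\dots,X_N\in K_a$ satisfy (1). In particular, $K_a$ contains no $T_N$ configuration.*

### Previous results

DiPerna [1] observed that $K_a$ has no rank-one connections; see [6, Proposition 4] for a proof. Lorent and Peng [6] excluded $T_4$ configurations, and Johansson and Tione [2] excluded $T_5$ configurations. Krupa and Székelyhidi [5] excluded $T_4$ configurations for a large class of systems.

Peng and Vuolo [8, Theorem 1.1] treated $N\ge6$, for $a\in C^2(\mathbb R)$ with $a'>0$ and $a''>0$. They excluded the $T_N$ configurations for which, for some $Q\in\mathbb R^{3\times 2}$, the $2N$ columns of $X_1-Q,\dots,X_N-Q$ span a two-dimensional space. Their theorem, and their corollary on planar configurations, are special cases of the Theorem above. Their proof uses a determinant criterion for $T_N$ configurations, several lemmas from [6] on an auxiliary nonlinear system, and a case analysis of a table of signs.

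The strongest previous result is due to Krupa [4, Section 10]. He excluded (1) for every $N\ge2$, with no rank hypothesis, for pressures $p=-a$ with $p'<0<p''$. This sign convention is equivalent to ours by the reflection in Remark 2. As he describes it, his proof uses an exact relative-entropy row reduction and strict moment inequalities implied by the convexity of the pressure. Our comparison with [4] rests on that description, not on a line-by-line reading of the proof.

### What is new

Nonexistence for all $N$ is Krupa's result. Our contribution is a simpler proof, based on the following observation, which is identity (3) below:

> For any speed $\sigma$ and any compact range of $v$, some convex function of the vector $M(u,v)(1,-\sigma)^{\mathsf T}$ is a strictly increasing function of $v$ alone.

With this identity, no row reduction, moment estimates, determinant criterion or auxiliary system is needed. Section 2 is the whole proof, and it uses no result from the literature.

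Section 3 is not needed for the Theorem. It records a consequence that, to our knowledge, is also new: every finitely supported laminate on $K_a$ is a Dirac mass.

## 2. The proof

The **top point** of a nonempty finite set $S\subset K_a$ is the point $M(u_*,v_*)\in S$ with the largest $v$, ties being broken by taking the largest $u$.

**Lemma.** *Let $a$ be as in the Theorem, and let $X_*=M(u_*,v_*)$ be the top point of a finite set $S\subset K_a$. If $Y\in\operatorname{conv}S$ and $\operatorname{rank}(X_*-Y)\le1$, then $Y=X_*$.*

*Proof.* Write $Y=\sum_j\lambda_jM(u_j,v_j)$, where $M(u_j,v_j)\in S$, $\lambda_j>0$ and $\sum_j\lambda_j=1$.

Suppose first that every $v_j$ equals $v_*$. Then $u_j\le u_*$ for all $j$, and the upper $2\times2$ block of $X_*-Y$ is $\sum_j\lambda_j(u_*-u_j)$ times the identity. This block is singular, so every $u_j$ equals $u_*$, and $Y=X_*$.

Suppose now, for a contradiction, that some $v_j<v_*$. Then the $(1,2)$ entry of $X_*-Y$ is positive. Since the rank is at most one, the first column of $X_*-Y$ is $\sigma$ times the second, for some $\sigma\in\mathbb R$. That is,

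$$
X_*n=Yn,\qquad n=(1,-\sigma)^{\mathsf T}. \tag{2}
$$

Let $w$ minimize the strictly convex function $a(v)-\sigma^2v$ on $J=[\min_jv_j,\,v_*]$, and put $c=a(w)$. Define a convex function on $\mathbb R^3$ by

$$
\Psi(z)=\tfrac12(z_2-c)^2+\sigma(z_3-cz_1).
$$

For $z=M(u,v)n$ we have

$$
z_2-c=(a(v)-c)-\sigma u,\qquad
z_3-cz_1=u\,(a(v)-c)-\tfrac12\sigma u^2-\sigma\,(F(v)-cv).
$$

The terms containing $u$ cancel in $\Psi(z)$, leaving

$$
\Psi\big(M(u,v)n\big)=\tfrac12\big(a(v)-c\big)^2-\sigma^2\big(F(v)-cv\big)=:\Phi(v). \tag{3}
$$

Differentiating gives

$$
\Phi'(v)=\big(a(v)-a(w)\big)\big(a'(v)-\sigma^2\big). \tag{4}
$$

For $v\in J\setminus\{w\}$, both factors have the sign of $v-w$. The first does because $a$ is strictly increasing. The second does because it is the derivative of a strictly convex function whose minimum over $J$ is at $w$. Hence $\Phi$ is strictly increasing on $J$.

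By (2), (3) and Jensen's inequality,

$$
\Phi(v_*)=\Psi(X_*n)=\Psi(Yn)\le\sum_j\lambda_j\Phi(v_j)<\Phi(v_*),
$$

which is a contradiction. ∎

It remains to recall the standard fact that the inner points of a $T_N$ configuration lie in its convex hull (see, for example, [2, Section 2]). We include the argument.

*Proof of the Theorem.* Assume (1). Let $S=\{X_1,\dots,X_N\}$, and let $X_i$ be its top point. Put $P_j=P+C_1+\dots+C_{j-1}$. Since $\sum_jC_j=0$, we have, with indices modulo $N$,

$$
P_{j+1}=(1-\kappa_j^{-1})P_j+\kappa_j^{-1}X_j .
$$

Applying this relation $N$ times, starting at $j=i$, gives

$$
P_i=\theta P_i+(1-\theta)Y,\qquad\text{where }\ \theta=\prod_j(1-\kappa_j^{-1})<1\ \text{ and }\ Y\in\operatorname{conv}S .
$$

Thus $P_i=Y\in\operatorname{conv}S$. But $X_i-P_i=\kappa_iC_i$ has rank one, contradicting the Lemma. ∎

## 3. Complements

**Remark 1 (regularity).** Differentiability of $a$ is not needed. A convex function on $I$ is locally Lipschitz, so $\Phi$ is Lipschitz on $J$. Formula (4) and the sign argument hold almost everywhere, so $\Phi$ is still strictly increasing on $J$.

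**Remark 2 (concave $a$).** Suppose that $a$ is strictly increasing and strictly concave. Then $\tilde a(v)=-a(-v)$ is strictly increasing and strictly convex on $-I$, with primitive $\tilde F(v)=F(-v)$. The corresponding parametrization satisfies

$$
\tilde M(-u,-v)=\operatorname{diag}(-1,-1,1)\,M(u,v).
$$

Left multiplication by an invertible matrix preserves (1), so the Theorem holds for such $a$ as well.

### Finitely supported laminates

A function on an open set of matrices is *rank-one convex* if it is convex on every rank-one segment contained in that set. For a compact set $S$, the hull $S^{rc}$ consists of the matrices $Y$ such that

$$
f(Y)\le\max_Sf \tag{5}
$$

for every rank-one convex $f:\mathbb R^{3\times2}\to\mathbb R$. A probability measure $\nu$ on $S$, with barycenter $\bar\nu$, is a *laminate* if

$$
f(\bar\nu)\le\int f\,d\nu \tag{6}
$$

for every such $f$. In that case $S\cup\{\bar\nu\}\subset S^{rc}\subset\operatorname{conv}S$.

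We use an extension lemma of Müller and Šverák [7, Lemma 2.3]: a rank-one convex function on an open neighborhood of $S^{rc}$ agrees, near $S^{rc}$, with a rank-one convex function on the whole space. Consequently (5) and (6) also hold for functions that are rank-one convex only on a neighborhood of $S^{rc}$.

**Corollary.** *Let $a$ be as in the Theorem. Every laminate supported on a finite subset of $K_a$ is a Dirac mass.*

*Proof.* Suppose that the support $S$ of such a laminate $\nu$ has at least two points. Translate matrix space so that the top point of $S$ is $0$. For small $\delta>0$, the linear function $\ell(X)=-X_{12}-\delta X_{11}$ is positive on $S\setminus\{0\}$.

The convex cone $\Gamma$ generated by the finite set $S$ is closed. By the Lemma, it contains no matrix of rank one. By compactness, there is therefore an $\alpha\in(0,1)$ such that

$$
(2-\alpha)\langle X,R\rangle^2<|X|^2|R|^2
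\qquad\text{whenever }X\in\Gamma\setminus\{0\}\text{ and }\operatorname{rank}R=1,
$$

where we use the Euclidean inner product and norm. The second derivative of $|X|^\alpha$ in the direction $R$ is

$$
\alpha|X|^{\alpha-4}\big(|X|^2|R|^2-(2-\alpha)\langle X,R\rangle^2\big).
$$

Hence $|X|^\alpha$ is rank-one convex on an open neighborhood of $\Gamma\setminus\{0\}$.

Multiply $\ell$ by a positive constant so that $|X|^\alpha\le\ell(X)$ on $S$. Fix $Z\in S\setminus\{0\}$ and $\varepsilon>0$. The set $\Gamma+\varepsilon Z$ lies in $\Gamma$, and it avoids $0$ because $\ell$ is positive on it. So (5) applies to $f(X)=|X+\varepsilon Z|^\alpha-\ell(X)$. Letting $\varepsilon\to0$ gives

$$
|Y|^\alpha\le\ell(Y)\qquad\text{for all }Y\in S^{rc}.
$$

Since $\alpha<1$, the point $0$ is isolated in $S^{rc}$.

Let $\chi$ be the indicator function of a closed ball about $0$ that contains no other point of $S^{rc}$. Both $\chi$ and $-\chi$ are locally constant, and hence rank-one convex, on a neighborhood of $S^{rc}$. By (6),

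$$
\nu(\{0\})=\chi(\bar\nu)\in\{0,1\}.
$$

This contradicts $0<\nu(\{0\})<1$. ∎

The Corollary uses the finiteness of the support. We make no claim about the rank-one convex hull of the whole set $K_a$.
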